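\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\RE}{{\rm Re} \,}
\newcommand{\IM}{{\rm Im} \,}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\ulim}{\lim\nolimits_{\cU}}

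\begin{document}

\title{Composition C$^*$-algebras without Boundary Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33; Secondary 47A53, 47B35, 47L80}
\thanks{\textit{Keywords:} Composition operator, Hardy space, Bergman space, C$^*$-algebra, Calkin algebra, Limit operator, Angular derivative}

\begin{abstract}
We construct a symbol map for C$^*$-algebras generated by the shift and by composition operators whose inducing maps need not be smooth at the boundary. The maps are arbitrary on the weighted Bergman spaces. On the Hardy space they must satisfy a counting condition, which is necessary for the construction and holds for all maps of bounded valence. We prove that a polynomial in the generators and their adjoints is compact if and only if its symbol is zero, and if and only if it tends to zero on the normalized reproducing kernels. For a single map, and for any amenable semigroup of maps of bounded valence, the symbol identifies the whole C$^*$-algebra modulo the compact operators. The last statement can fail for finitely many univalent maps with one common point of contact with the circle.
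\end{abstract}


\maketitle

\section{\textsc{Introduction}}

An analytic self-map $\varphi$ of the unit disk $\ID$ acts on functions by substitution, $C_\varphi f=f\circ\varphi$. Littlewood's theorem makes $C_\varphi$ bounded on the Hardy space and on the standard weighted Bergman spaces \cite{CM, ShBook}. We treat these spaces together. Fix $\gamma\geq 1$, and let $\HS$ be the Hilbert space on $\ID$ with reproducing kernels $K_w(z)=(1-\overline{w}z)^{-\gamma}$. Thus $\HS=H^2(\ID)$ if $\gamma=1$, and $\HS$ is the Bergman space $A^2_{\gamma-2}$ if $\gamma>1$. We write $k_w=K_w/\|K_w\|$. For a set $\cS$ of analytic self-maps, $\cA(\cS)$ denotes the unital C$^*$-algebra generated by the ideal $\cK$ of compact operators, the shift $T_z$, and $\{C_\varphi:\varphi\in\cS\}$.

The study of these algebras has two aims. One is to find the relations that composition operators and their adjoints satisfy modulo $\cK$. The other is to compute essential norms and essential spectra of algebraic combinations of them. Both have been achieved for special maps: groups of automorphisms by Jury \cite{Jury}, linear-fractional non-automorphisms by Kriete, MacCluer, and Moorhouse \cite{KMM}, and certain finite Blaschke products by Hamada and Watatani \cite{HW}. Quertermous \cite{Q1} showed that the composition operators of the semigroup $\varphi_s(z)=sz+1-s$, $0<s<1$, generate a unital C$^*$-algebra whose largest commutative quotient is $AP(\IR)\oplus\IC$. In \cite{Q2} she described, modulo $\cK$, the algebra coming from all linear-fractional non-automorphisms that fix a given point of the circle $\IT$. These results depend on explicit descriptions of $C_\varphi^*$.

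For general maps, the known results concern expressions of a particular shape. They include single operators \cite{MS, Sh}, differences \cite{CCKP}, linear combinations \cite{KM}, and the products $C_\varphi C_\psi^*$ and $C_\psi^*C_\varphi$ \cite{CZ1, CZ2}. Even on the Bergman space, the criterion of Clifford and Zheng for compactness of $C_\psi^*C_\varphi$ assumes that the maps are univalent; see \cite{LZ} for a recent account.

Here we consider arbitrary expressions and assume no smoothness. The place of the linear-fractional maps is taken by the \emph{tangent maps} of $\varphi$. These are the self-maps of the right half-plane $\Pi$ that arise by magnifying $\varphi$ along sequences tending to $\IT$. Our standing hypothesis is that $\varphi$ be \emph{tame}, which says roughly that its counting function is carried by a bounded number of preimages. \emph{On the Bergman spaces every map is tame.} On $H^2(\ID)$, the tame maps include all maps of bounded valence, all Lipschitz maps, and all maps with $C_\varphi$ compact. The definition is given in Section 2.

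In Section 3, we prove a compactness criterion and construct the symbol map. As an application, we decide in terms of angular derivatives when an arbitrary product of tame composition operators and their adjoints is compact (Corollary \ref{words}). In Section 4, we pass to norm limits and complete the proof of the following theorem. Here $\HS(\Pi)$ is the space on $\Pi$ with kernels $L_t(s)=(s+\overline{t})^{-\gamma}$, and $X$ is a set of sequences tending to $\IT$ that does not depend on $\cS$.

\begin{theorem}\label{main}
Let $\cS$ be a set of tame self-maps of $\ID$. There is a unital $*$-representation $\pi$ of $\cA(\cS)$ on $\bigoplus_{x\in X}\HS(\Pi)$ that annihilates $\cK$, in which $\pi(T_z)$ is a diagonal matrix of scalars and each row of $\pi(C_\varphi)$ has at most one non-zero entry. That entry is a positive multiple of $C_\Phi$ for a tangent map $\Phi$ of $\varphi$. Moreover:
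\begin{enumerate}
\item If $A$ is a polynomial in $T_z$, the operators $C_\varphi$ with $\varphi\in\cS$, and their adjoints, then
\begin{equation}\label{equiv}
A\in\cK \iff \lim_{|w|\to1}\|Ak_w\|=0 \iff \pi(A)=0.
\end{equation}
\item Suppose that $\cS$ consists of one map, or lies in an amenable semigroup of maps of bounded valence. Then \eqref{equiv} holds for every $A\in\cA(\cS)$, and
$$0\rightarrow\cK\hookrightarrow\cA(\cS)\stackrel{\pi}{\rightarrow}\pi(\cA(\cS))\rightarrow0$$
is exact. In particular, $\|A\|_e=\|\pi(A)\|$ and $\sigma_e(A)=\sigma(\pi(A))$.
\end{enumerate}
\end{theorem}

Part (2) covers every commuting family of maps of bounded valence, hence every continuous one-parameter semigroup. It also covers the semigroup of all linear-fractional self-maps fixing a point of $\IT$.

Some restriction is needed in both parts. On $H^2(\ID)$, the symbol map is multiplicative only for tame maps (Theorem \ref{mult}), and the kernel test can fail for other maps. In Section 5, we show that part (2) is false for general families of univalent maps, and that it fails already for a linear combination of composition operators.

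Several ideas come from elsewhere. Part (1) is an analogue of the theorem of Axler and Zheng \cite{AZ} on Toeplitz operators, and the kernel test for a difference $C_\varphi-C_\psi$ on $H^2(\ID)$ is in \cite{CCKP}. The map $\pi$ adapts the method of limit operators \cite{Suarez, SW, Hagger}. That method does not apply directly, since a composition operator can move kernels by unbounded hyperbolic distances. Section 4 uses a version of Yu's property A \cite{Yu} and the argument from coarse geometry that this property makes ghost operators compact \cite{Roe}. The mechanism of Section 5, a free group approximated by amenable quotients, is that of Higson, Lafforgue, and Skandalis \cite{HLS}.

\section{\textsc{Some Auxiliary Operators and Matrices}}

\subsection{The Hyperbolic Disk}

Let $d$ be the distance for the metric $2|dz|/(1-|z|^2)$, and let $D(a,R)$ be its open disks. With $dA$ normalized area, put $d\lambda=(1-|z|^2)^{-2}dA$. Then $\lambda(D(a,R))=\sinh^2(R/2)$, and
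\begin{equation}\label{cosh}
|\langle k_z,k_w\rangle|=\left(\frac{(1-|z|^2)(1-|w|^2)}{|1-z\overline{w}|^2}\right)^{\gamma/2}=\cosh^{-\gamma}\frac{d(z,w)}{2}.
\end{equation}
Also $\|k_z-k_w\|\to0$ uniformly as $d(z,w)\to0$. For a self-map $\varphi$, set
\begin{equation}\label{adj}
q_\varphi(z)=\frac{1-|z|^2}{1-|\varphi(z)|^2},\qquad\text{so that}\qquad C_\varphi^*k_z=q_\varphi(z)^{\gamma/2}k_{\varphi(z)}.
\end{equation}
By the Schwarz--Pick lemma, $\varphi$ is $1$-Lipschitz for $d$, $q_\varphi$ is bounded, and $|\varphi'|q_\varphi\leq1$. The function $h(z)=-\log(1-|z|^2)$ is $1$-Lipschitz, so $\log q_\varphi=h\circ\varphi-h$ is $2$-Lipschitz.

Fix a maximal $1$-separated set $\{a_1,a_2,\ldots\}$ and a Borel partition of $\ID$ into cells $Q_i$ with $D(a_i,\frac12)\subseteq Q_i\subseteq D(a_i,1)$. A disk of radius $R$ contains $O(e^R)$ of the points $a_i$. Let $P_i$ be the projection of $L^2(\lambda)$ onto $L^2(Q_i,\lambda)$.

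\subsection{An Embedding in $L^2(\lambda)$}

Define $J:\HS\to L^2(\lambda)$ and vectors $e_z\in\HS$ by
$$(Jf)(z)=\langle f,e_z\rangle=\gamma^{-1/2}(1-|z|^2)^{1+\gamma/2}f'(z).$$
Integration in polar coordinates gives $J^*Jz^n=\frac{n}{n+\gamma}z^n$. Hence $\|J\|\leq1$ and $I-J^*J\in\cK$. Differentiating the kernel gives
\begin{equation}\label{decay}
|\langle e_w,e_z\rangle|=|1+\gamma z\overline{w}|\cosh^{-\gamma-2}\frac{d(z,w)}{2}\leq Ce^{-3d(z,w)/2}.
\end{equation}
Cauchy's formula for $\partial K_w/\partial\overline{w}$ shows that
\begin{equation}\label{cauchy}
e_w=\int_{|u-w|=(1-|w|)/2}k_u\,d\rho_w(u)
\end{equation}
for complex measures $\rho_w$ of uniformly bounded variation. By the chain rule,
\begin{equation}\label{chain}
JC_\varphi f=m_\varphi\cdot(Jf)\circ\varphi,\qquad m_\varphi=\varphi'q_\varphi^{1+\gamma/2},\qquad |m_\varphi|\leq q_\varphi^{\gamma/2}.
\end{equation}

\subsection{Tame Maps}

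For $a\in\ID$ and $0<\delta\leq\infty$, put
\begin{equation}\label{Edef}
E_\varphi(a,\delta)=\int_{D(a,2)}\sum_{\substack{\varphi(z)=w\\ q_\varphi(z)<\delta}}q_\varphi(z)^\gamma\,d\lambda(w)=\int_{\{\varphi\in D(a,2),\ q_\varphi<\delta\}}|m_\varphi|^2\,d\lambda.
\end{equation}
The two integrals agree by the change of variable $w=\varphi(z)$. Let $E_\varphi(\delta)=\sup_aE_\varphi(a,\delta)$. We call $\varphi$ \emph{tame} if $E_\varphi(\delta)\to0$ as $\delta\to0$. We say that $\varphi$ has \emph{bounded valence} if, for some $p$, it takes each value at most $p$ times.

\begin{lemma}\label{basic}
Let $\varphi$ be an analytic self-map of $\ID$.
\begin{enumerate}
\item $E_\varphi(\infty)<\infty$.
\item Given $R,\delta>0$, the number of indices $i$ with $d(\varphi(a_i),a)\leq R$ and $q_\varphi(a_i)\geq\delta$ is bounded independently of $a\in\ID$.
\item The map $\varphi$ is tame if $\gamma>1$, if $\varphi$ has bounded valence, if $\varphi'$ is bounded, or if $C_\varphi$ is compact.
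\end{enumerate}
\end{lemma}

\begin{proof}
The lemma is clear for constant maps. Otherwise, let $N_\varphi$ be the Nevanlinna counting function. Then
\begin{equation}\label{nev}
\sum_{\varphi(z)=w}q_\varphi(z)\leq\frac{2N_\varphi(w)}{1-|w|^2}.
\end{equation}
Littlewood's inequality $N_\varphi(w)\leq\log|(1-\overline{w}\varphi(0))/(w-\varphi(0))|$ shows that the right side is locally integrable, and bounded away from $\varphi(0)$. Since $q_\varphi$ is bounded, (1) follows. So does $E_\varphi(\delta)\leq C\delta^{\gamma-1}$, which proves tameness for $\gamma>1$.

Testing the boundedness of $C_\varphi$ on the normalized kernels of the unweighted Bergman space gives
\begin{equation}\label{berg}
\sup_a\int_\ID q_\varphi(z)^2\cosh^{-4}\frac{d(\varphi(z),a)}{2}\,d\lambda(z)<\infty.
\end{equation}
If $i$ is as in (2), then $q_\varphi\geq e^{-2}\delta$ and $d(\varphi,a)\leq R+1$ on $Q_i$. Each such cell therefore contributes at least a fixed amount to \eqref{berg}, which proves (2).

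If $\varphi$ has valence at most $p$, the sum in \eqref{Edef} is at most $p\delta^\gamma$. If $\varphi'$ is bounded, the second integrand in \eqref{Edef} is at most $\|\varphi'\|_\infty^2\delta^\gamma q_\varphi^2$, and \eqref{berg} applies. Finally, let $\gamma=1$ and let $C_\varphi$ be compact. By Shapiro's theorem \cite{Sh}, the right side of \eqref{nev} tends to $0$ as $|w|\to1$. Thus $E_\varphi(a,\infty)\to0$ as $|a|\to1$, and dominated convergence handles $a$ in a compact set.
\end{proof}

\subsection{Thin Matrices}

For a bounded operator $A$ on $\HS$, the operator $\widehat{A}=JAJ^*$ on $L^2(\lambda)$ has integral kernel $\langle Ae_w,e_z\rangle$. We record the Hilbert--Schmidt norms of its blocks in a non-negative matrix $[A]$:
$$[A]_{ij}^2=\|P_i\widehat{A}P_j\|_2^2=\int_{Q_i}\int_{Q_j}|\langle Ae_w,e_z\rangle|^2\,d\lambda(w)\,d\lambda(z).$$
Put $A\diamond B=AJ^*JB$. Then $A\diamond B-AB\in\cK$ and $\widehat{A\diamond B}=\widehat{A}\widehat{B}$. Hence, entry by entry,
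\begin{equation}\label{rules}
[A+B]\leq[A]+[B],\qquad[A\diamond B]\leq[A][B],\qquad[A^*]=[A]^T.
\end{equation}
We will often use that the norm of a block operator is at most the norm on $\ell^2$ of any scalar matrix that dominates the norms of its blocks.

Call a non-negative matrix \emph{thin} if it is bounded on $\ell^2$ and, for each $\varepsilon>0$, is a sum of two non-negative matrices, one of norm less than $\varepsilon$ and one with a bounded number of non-zero entries in each row. Sums and products of thin matrices are thin, and so is a non-negative matrix dominated by a thin one. By \eqref{rules},
$$\cR=\{A+K:[A]\text{ is thin and }K\in\cK\}$$
is an algebra.

Two matrices will control all of our operators. The first is $\mG_{ij}=e^{-3d(a_i,a_j)/2}$. By the Schur test, $\mG$ is bounded, and its part on $\{d(a_i,a_j)>R\}$ has norm tending to $0$ as $R\to\infty$. So $\mG$ is thin. For the second, define $\tau_\varphi(i)$ and $b_\varphi(i)\geq0$ by
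$$\varphi(a_i)\in Q_{\tau_\varphi(i)},\qquad b_\varphi(i)^2=\int_{Q_i}|m_\varphi|^2\,d\lambda.$$
Let $\mM_\varphi$ have the entry $b_\varphi(i)$ in position $(i,\tau_\varphi(i))$ and zeros elsewhere.

\begin{lemma}\label{matrices}
\begin{enumerate}
\item For every $\varphi$, the matrix $\mM_\varphi$ is thin and $[C_\varphi]\leq C\mM_\varphi\mG$.
\item If $\varphi$ is tame, then $\mM_\varphi^T$ is thin, and the part of $\mM_\varphi$ formed by the entries smaller than $\varepsilon$ has norm tending to $0$ as $\varepsilon\to0$.
\item The operator $Z=J^*M_zJ$, where $M_z$ is multiplication by $z$ on $L^2(\lambda)$, satisfies $Z-T_z\in\cK$. Also $[I]\leq C\mG$ and $[Z]\leq C\mG^2$.
\end{enumerate}
Consequently $\cR$ contains $T_z$, $T_z^*$, every $C_\varphi$, and $C_\varphi^*$ for every tame $\varphi$.
\end{lemma}

\begin{proof}
The columns of $\mM_\varphi$ have disjoint supports, so its norm is the supremum of their $\ell^2$ norms. Since $\varphi(Q_i)\subseteq D(a_{\tau_\varphi(i)},2)$, we get $\|\mM_\varphi\|^2\leq E_\varphi(\infty)$. Each row has at most one non-zero entry, so $\mM_\varphi$ is thin. By \eqref{chain}, $\langle C_\varphi e_w,e_z\rangle=m_\varphi(z)\langle e_w,e_{\varphi(z)}\rangle$, and \eqref{decay} completes the proof of (1).

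In the same way, the rows with $q_\varphi(a_i)<\delta$ form a matrix of norm at most $E_\varphi(e^2\delta)^{1/2}$. By Lemma \ref{basic}(2), the other rows put at most $N(\delta)$ non-zero entries in each column. Hence $\mM_\varphi^T$ is thin when $\varphi$ is tame. The entries smaller than $\varepsilon$ form a matrix of norm at most $E_\varphi(e^2\delta)^{1/2}+\varepsilon N(\delta)^{1/2}$, which gives (2).

The operator $JT_z-M_zJ$ sends $f$ to $\gamma^{-1/2}(1-|z|^2)^{1+\gamma/2}f$. It maps the normalized monomials to an orthogonal sequence tending to $0$, so it is compact. Thus $Z-T_z\in\cK$. The bounds in (3) follow from \eqref{decay} and $\widehat{Z}=\widehat{I}M_z\widehat{I}$.
\end{proof}

\section{\textsc{Relations Modulo the Compact Operators}}

\subsection{Testing on Reproducing Kernels}

In the next theorem, tameness is required only of the maps whose adjoints occur.

\begin{theorem}\label{rkt}
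Let $A$ belong to the algebra generated by $T_z$, $T_z^*$, all composition operators, and the operators $C_\varphi^*$ with $\varphi$ tame. Then $A$ is compact if and only if $\|Ak_w\|\to0$ as $|w|\to1$.
\end{theorem}

\begin{proof}
Since $k_w\to0$ weakly, compact operators pass the test. For the converse, Lemma \ref{matrices} gives $A\in\cR$, so we may subtract a compact operator and assume that $[A]$ is thin. By \eqref{cauchy}, $\|Ae_w\|\to0$ as $|w|\to1$. Therefore
$$c_j^2:=\sum_i[A]_{ij}^2=\int_{Q_j}\|JAe_w\|^2\,d\lambda(w)\longrightarrow0.$$
Given $\varepsilon>0$, write $[A]$ as the sum of a non-negative matrix of norm less than $\varepsilon$ and a non-negative matrix $\mathsf{B}$ with at most $N$ non-zero entries per row. For $v\in\ell^2$, the Schwarz inequality gives
$$\|\mathsf{B}v\|^2\leq N\sum_{i,j}\mathsf{B}_{ij}^2|v_j|^2\leq N\sum_jc_j^2|v_j|^2.$$
Hence $\|\widehat{A}\sum_{j\geq n}P_j\|\leq\varepsilon+\sqrt{N}\sup_{j\geq n}c_j$. Each $\widehat{A}P_j$ is Hilbert--Schmidt, so $\widehat{A}$ is compact. Since $A-J^*\widehat{A}J\in\cK$, so is $A$.
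\end{proof}

On $H^2(\ID)$ the restriction on adjoints cannot be dropped. There are Blaschke products $\varphi$ with no finite angular derivative \cite[Chapter 10]{ShBook}. For these, $C_\varphi^*$ is not compact, but $\|C_\varphi^*k_w\|^2=q_\varphi(w)\to0$.

\subsection{Constructing the Symbol}

Fix a free ultrafilter $\cU$ on $\IN$. Consider the bounded sequences $(f_n)$ in $\HS$ that tend weakly to $0$ along $\cU$, with the form $\ulim\langle f_n,g_n\rangle$. Modulo null vectors they make up a Hilbert space $\HS_\cU$. Bounded operators on $\HS$ act on it term by term, and this is a $*$-representation that annihilates $\cK$.

A \emph{boundary sequence} is a sequence $x=(x_n)$ in $\ID$ with $\ulim|x_n|=1$. Let $\cL\subseteq\HS_\cU$ be the closed span of the vectors $(k_{x_n})$, where $x$ runs over all boundary sequences. We define $\pi(A)$ to be the compression of $A$ to $\cL$. Since all boundary sequences are allowed,
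\begin{equation}\label{ghost}
\pi(A)=0\iff\langle Ak_w,k_z\rangle\to0\ \text{ as }\min\{|z|,|w|\}\to1.
\end{equation}

\begin{theorem}\label{mult}
If every map in $\cS$ is tame, then $\cL$ reduces $\cA(\cS)$, and $\pi$ is a $*$-representation of $\cA(\cS)$. Conversely, if $\pi(C_\varphi^*C_\varphi)=\pi(C_\varphi)^*\pi(C_\varphi)$, then $\varphi$ is tame.
\end{theorem}

\begin{proof}
A sequence $(f_n)$ in $\HS_\cU$ tends to $0$ locally uniformly along $\cU$. It is therefore orthogonal to $\cL$ exactly when $\ulim\sup_z|\langle f_n,k_z\rangle|=0$. This is equivalent to
\begin{equation}\label{flat}
\ulim\sup_i\|P_iJf_n\|=0.
\end{equation}
One implication follows from \eqref{cauchy}. For the other, the subharmonicity of $|f'|^2$ gives $\|Jf\|_\infty\leq C\sup_i\|P_iJf\|$, and integration of $f'$ along a radius gives $|\langle f,k_z\rangle|\leq|f(0)|+C\|Jf\|_\infty$.

If $[A]$ is thin and $\varepsilon>0$, then for some $N$ and all $i$ and $f$,
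$$\|P_iJ(AJ^*Jf)\|\leq\sum_j[A]_{ij}\|P_jJf\|\leq N\|[A]\|\sup_j\|P_jJf\|+\varepsilon\|f\|.$$
Since $A-AJ^*J\in\cK$, it follows that $A$ preserves \eqref{flat}. So $\cL^\perp$ is invariant under $\cR$. By Lemma \ref{matrices}, $\cR$ contains the generators of $\cA(\cS)$ and their adjoints, which proves the first assertion.

The identity in the second assertion says that $C_\varphi\cL\subseteq\cL$. Suppose that $\varphi$ is not tame. There are then $c>0$ and points $w_n$ with $E_\varphi(w_n,1/n)\geq c$, and dominated convergence forces $|w_n|\to1$. Put $f_n=C_\varphi k_{w_n}$ and $G_n=\{\varphi\in D(w_n,2),\ q_\varphi<1/n\}$. The function
$$|Jk_w(u)|=\gamma^{1/2}|w|\,\frac{1-|u|^2}{|1-u\overline{w}|}\cosh^{-\gamma}\frac{d(u,w)}{2}$$
is bounded, and is bounded below when $|w|\geq\frac12$ and $u\in D(w,2)$. By \eqref{chain} and \eqref{Edef}, for large $n$,
\begin{equation}\label{spread}
\int_{G_n}|Jf_n|^2\,d\lambda\geq c'>0,\qquad\sup_{G_n}|Jf_n|\leq Cn^{-\gamma/2}.
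\end{equation}
On the other hand, a M\"obius change of variable gives
$$\int_{\ID\setminus D(w,R)}|Jk_w|^2\,d\lambda\leq\gamma\int_{\ID\setminus D(0,R)}\frac{(1-|v|^2)^\gamma}{|1-v\overline{w}|^2}\,dA(v)\leq\gamma\int_{\ID\setminus D(0,R)}dA,$$
which tends to $0$ as $R\to\infty$, uniformly in $w$. If $(f_n)$ were in $\cL$, approximation by finite combinations of kernels would give sets $Y_n$ of bounded $\lambda$-measure with $\ulim\int_{\ID\setminus Y_n}|Jf_n|^2\,d\lambda<c'$. This contradicts \eqref{spread}.
\end{proof}

\subsection{Calculating $\pi(C_\varphi)$}

Write $x\sim y$ if $\ulim d(x_n,y_n)<\infty$, and let $X$ contain one boundary sequence from each class. Let $\cL_x$ be the closed span of the vectors $(k_{y_n})$ with $y\sim x$. By \eqref{cosh}, $\cL=\bigoplus_{x\in X}\cL_x$.

For $z=r\zeta$ with $\zeta\in\IT$, put
$$\epsilon_z=\frac{1-r}{1+r},\qquad\beta_z(s)=\zeta\,\frac{1-\epsilon_zs}{1+\epsilon_zs}.$$
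Then $\beta_z$ maps $\Pi$ conformally onto $\ID$, $\beta_z(1)=z$, and
$$1-\beta_z(s)\overline{\beta_z(t)}=\frac{2\epsilon_z(s+\overline{t})}{(1+\epsilon_zs)(1+\epsilon_z\overline{t})}.$$
Hence the vectors $\kappa_{x,t}=\big((2\epsilon_{x_n})^{\gamma/2}K_{\beta_{x_n}(t)}\big)_n$ satisfy $\langle\kappa_{x,t},\kappa_{x,s}\rangle=(s+\overline{t})^{-\gamma}$. The same formula shows that $\kappa_{x,t}$ is unchanged if $t$ is replaced by points $t_n$ with $\ulim t_n=t$. So these vectors span $\cL_x$, and $L_t\mapsto\kappa_{x,t}$ extends to a unitary operator. We use it to identify $\cL_x$ with $\HS(\Pi)$.

Let $x\in X$ and suppose that $\ulim q_\varphi(x_n)>0$. Then $\varphi(x)=(\varphi(x_n))$ is a boundary sequence, equivalent to some $y\in X$. We define the \emph{tangent map} of $\varphi$ at $x$ and its weight by
\begin{equation}\label{tangent}
\Phi_x=\ulim\beta_{y_n}^{-1}\circ\varphi\circ\beta_{x_n},\qquad\rho_x=\ulim\epsilon_{x_n}/\epsilon_{y_n}\in(0,\infty).
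\end{equation}
The first limit exists locally uniformly and maps $\Pi$ into $\Pi$, because the images of the point $1$ stay in a compact subset of $\Pi$ along $\cU$.

\begin{proposition}\label{entries}
The operator $\pi(T_z)$ acts on $\cL_x$ as the scalar $\ulim x_n$. Row $x$ of $\pi(C_\varphi)$ is zero if $\ulim q_\varphi(x_n)=0$. Otherwise its only non-zero entry is $\rho_x^{\gamma/2}C_{\Phi_x}$, in the column $y\sim\varphi(x)$.
\end{proposition}

\begin{proof}
The first claim follows from $T_z^*K_w=\overline{w}K_w$. If $\ulim q_\varphi(x_n)=0$, the same holds for all equivalent sequences, and $C_\varphi^*$ annihilates $\cL_x$ by \eqref{adj}. Otherwise $C_\varphi^*K_w=K_{\varphi(w)}$ gives $C_\varphi^*\kappa_{x,t}=\rho_x^{\gamma/2}\kappa_{y,\Phi_x(t)}$. Now take adjoints.
\end{proof}

If $\varphi'$ extends continuously to $\overline{\ID}$, differentiation in \eqref{tangent} shows that every $\Phi_x'$ is constant. For such maps, the symbol is assembled entirely from affine composition operators on the half-plane.

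\begin{corollary}\label{poly}
The equivalences \eqref{equiv} hold for every polynomial $A$ in $T_z$, composition operators induced by tame maps, and their adjoints.
\end{corollary}

\begin{proof}
By Theorem \ref{mult}, $\pi(A)$ is the restriction of $A$ to $\cL$. So $\pi(A)=0$ if and only if $\|Ak_w\|\to0$. Apply Theorem \ref{rkt}.
\end{proof}

\subsection{Compactness of Words}

Let $F(\varphi)$ be the set of points of $\IT$ at which $\varphi$ has a finite angular derivative.

\begin{corollary}\label{words}
Let $\varphi_1,\ldots,\varphi_m$ be tame, and let $W=B_1\cdots B_m$, where each $B_j$ is $C_{\varphi_j}$ or $C_{\varphi_j}^*$. Then $W$ is non-compact if and only if there are $\zeta_0,\ldots,\zeta_m\in\IT$ such that, for each $j$,
\begin{align*}
\zeta_{j-1}\in F(\varphi_j)\ \text{ and }\ \varphi_j(\zeta_{j-1})=\zeta_j&\qquad\text{if }B_j=C_{\varphi_j},\\
\zeta_j\in F(\varphi_j)\ \text{ and }\ \varphi_j(\zeta_j)=\zeta_{j-1}&\qquad\text{if }B_j=C_{\varphi_j}^*.
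\end{align*}
\end{corollary}

\begin{proof}
If $W$ is not compact, then $\pi(W)\neq0$. So there are $x^{(0)},\ldots,x^{(m)}\in X$ such that the $(x^{(j-1)},x^{(j)})$ entry of $\pi(B_j)$ is non-zero for each $j$. By Proposition \ref{entries} and Julia's lemma, the limits $\zeta_j$ of these sequences form a chain of the required kind.

For the converse, fix $r_n\uparrow1$. We may assume that $X$ contains the sequences $x^\zeta=(r_n\zeta)$ for $\zeta\in\IT$. We claim that $\bigoplus_\zeta\cL_{x^\zeta}$ reduces each $\pi(C_\varphi)$. By the Julia--Carath\'eodory theorem, row $x^\zeta$ of $\pi(C_\varphi)$ vanishes if $\zeta\notin F(\varphi)$. If $\zeta\in F(\varphi)$, its entry lies in column $x^{\varphi(\zeta)}$ and is the dilation $g(s)\mapsto g(|\varphi'(\zeta)|s)$.

It remains to see that no other row meets these columns. Suppose that $\ulim q_\varphi(x_n)>0$ and $\varphi(x)\sim x^\alpha$, and let $\zeta=\ulim x_n$. Herglotz's theorem provides a finite positive measure $\mu$ on $\IT$ with
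$$(1-|x_n|^2)\frac{1-|\varphi(x_n)|^2}{|\alpha-\varphi(x_n)|^2}=\int_\IT\frac{(1-|x_n|^2)^2}{|\xi-x_n|^2}\,d\mu(\xi).$$
The left side has a positive limit along $\cU$. The integrand is at most $4$ and tends to $0$ uniformly off each neighborhood of $\zeta$, so this limit equals $\mu(\{\zeta\})\ulim(1-|x_n|^2)^2/|\zeta-x_n|^2$. Thus $x_n\to\zeta$ non-tangentially along $\cU$. Since $1-|x_n|$ is comparable to $1-r_n$, we get $x\sim x^\zeta$, which proves the claim.

The adjoint of a dilation is a positive multiple of a dilation. So the $(x^{\zeta_0},x^{\zeta_m})$ entry of $\pi(W)$ is a sum of positive multiples of dilations, one for each chain with these endpoints. Each term $T$ has $\langle TL_1,L_1\rangle>0$. Hence $\pi(W)\neq0$ if a chain exists.
\end{proof}

For $m=1$ and $\gamma>1$, this is the theorem of MacCluer and Shapiro \cite{MS}. For $m=2$, it shows that $C_\psi^*C_\varphi$ is compact on a Bergman space if and only if $F(\varphi)\cap F(\psi)=\emptyset$, with no assumption of univalence.

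The proof also locates the homomorphism of \cite{Q1} inside $\pi$. For $\gamma=1$ and $\varphi_s(z)=sz+1-s$, the operator $\pi(C_{\varphi_s})$ acts on $\cL_{x^1}$ as dilation by $s$, which the Mellin transform turns into multiplication by $s^{-1/2+iy}$. On $\cL_{x^{-1}}$ it is zero. These two summands give $AP(\IR)\oplus\IC$.

\section{\textsc{The Structure of} $\cA(\cS)$ \textsc{Modulo the Compact Operators}}

A $*$-homomorphism can be injective on a dense subalgebra without being injective, so Corollary \ref{poly} does not determine the kernel of $\pi$. We first give a sufficient condition for this kernel to be $\cK$, and then verify it in two cases.

Given a finite set $\cF\subseteq\cS$ and $R,\delta>0$, call a pair $(i,j)$ an \emph{edge} if $d(a_i,a_j)\leq R$, or if $j=\tau_\varphi(i)$ and $b_\varphi(i)\geq\delta$ for some $\varphi\in\cF$. We say that $\cS$ has \emph{property A} if, for all such $\cF,R,\delta$ and every $\varepsilon>0$, there are probability densities $\nu_1,\nu_2,\ldots$ on some measure space such that
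\begin{enumerate}
\item[(A1)] $\|\nu_i-\nu_j\|_1<\varepsilon$ for every edge $(i,j)$;
\item[(A2)] the number of $j$ with $\nu_i\nu_j\neq0$ is bounded independently of $i$.
\end{enumerate}

\begin{proposition}\label{kernel}
If $\cS$ consists of tame maps and has property A, then the kernel of $\pi$ in $\cA(\cS)$ is $\cK$.
\end{proposition}

\begin{proof}
Let $A\in\cA(\cS)$ with $\pi(A)=0$, and let $\varepsilon>0$. After adding a compact operator to $A$, we can find $B$ with $\|A-B\|<\varepsilon$ that is a linear combination of $\diamond$-products of $I$, $Z$, $Z^*$, $C_\varphi$, and $C_\varphi^*$, with $\varphi$ in a finite set $\cF$. By Lemma \ref{matrices} and \eqref{rules}, $[B]$ is dominated by a polynomial with positive coefficients in $\mG$ and the matrices $\mM_\varphi$, $\mM_\varphi^T$.

For each $n$, take densities $\nu_i$ for $\cF$, with $R=n$, with $\delta=1/n$, and with $1/n$ as the bound in (A1). The unit vectors $\xi_i=\sqrt{\nu_i}$ in $L^2$ satisfy $\|\xi_i-\xi_j\|\leq n^{-1/2}$ on edges. For a non-negative matrix $\mathsf{B}$, put $\mathsf{B}^{(n)}_{ij}=\mathsf{B}_{ij}\|\xi_i-\xi_j\|$. Separating the edges from the other pairs and using Lemma \ref{matrices}(2), we see that $\|\mG^{(n)}\|\to0$ and $\|\mM_\varphi^{(n)}\|\to0$. The same holds for transposes, and the triangle inequality gives $(\mathsf{B}\mathsf{C})^{(n)}\leq\mathsf{B}^{(n)}\mathsf{C}+\mathsf{B}\mathsf{C}^{(n)}$. We can therefore fix $n$ with $\|[B]^{(n)}\|<\varepsilon$.

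Define an isometry by $Wf=\sum_iP_if\otimes\xi_i$. The $(i,j)$ block of $(\widehat{B}\otimes I)W-W\widehat{B}$ is $f\mapsto P_i\widehat{B}P_jf\otimes(\xi_j-\xi_i)$, so this operator has norm less than $\varepsilon$. It follows that $Y=W^*(\widehat{A}\otimes I)W$ satisfies $\|Y-\widehat{A}\|<3\varepsilon$.

The blocks of $Y$ are the compact operators $\langle\xi_j,\xi_i\rangle P_i\widehat{A}P_j$. By (A2), there is a bound on the number of non-zero blocks in each row and column. By \eqref{ghost} and \eqref{cauchy}, $[A]_{ij}\to0$ as $\min\{i,j\}\to\infty$. So only finitely many blocks of $Y$ have norm above any given positive number, and $Y$ is compact by the Schur test. Hence $\|A\|_e=\|J^*\widehat{A}J\|_e\leq3\varepsilon$.
\end{proof}

Our densities will live on $\Omega=\IC\times(0,\infty)$. For $C\geq1$, call $(u,r)$ and $(u',r')$ \emph{$C$-close} if $C^{-1}\leq r/r'\leq C$ and $|u-u'|\leq C\min\{r,r'\}$. Given $L>0$, let $\eta(u,r)$ be the density of the following random point $(v,t)\in\Omega$. First $\log t$ is chosen uniformly in $[\log r,\log r+L]$, and then $v$ is chosen uniformly in the disk $|v-u|<t$. The uniform densities on two disks of radius $t$ with centers $u,u'$ differ by at most $2|u-u'|/t$ in $L^1$. Integrating in $t$, we find that
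\begin{equation}\label{eta1}
\|\eta(u,r)-\eta(u',r')\|_1\leq\frac{2\log C+2C}{L}\quad\text{if the points are $C$-close.}
\end{equation}
Directly from the definition,
\begin{equation}\label{eta2}
\eta(u,r)\eta(u',r')=0\quad\text{unless the points are $2e^L$-close.}
\end{equation}

\begin{lemma}\label{single}
Every set consisting of one self-map $\varphi$ has property A.
\end{lemma}

\begin{proof}
Let $\varphi^{[m]}$ denote the $m$th iterate, and put $\Lambda(z)=(z,1-|z|)\in\Omega$. A bound on $d(z,w)$ makes $\Lambda(z)$ and $\Lambda(w)$ $C$-close for some $C$ depending only on that bound, and conversely.

Recall that $h(z)=-\log(1-|z|^2)$. For $\ell<h(z)$ and $n\geq0$, let $S(z,\ell,n)=\varphi^{[m]}(z)$, where $m\leq n$ is the largest integer such that $h(\varphi^{[j]}(z))>\ell$ for all $j\leq m$. Let $\nu_z$ be the average of $\eta(\Lambda(S(z,\ell,n)))$ over $\ell\in(h(z)-L,h(z))$ and $n\in\{0,\ldots,N-1\}$.

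Suppose that $d(z,w)\leq R$. The distributions of $\ell$ for $z$ and $w$ differ by at most $2R/L$ in $L^1$. Corresponding iterates of $z$ and $w$ are at distance at most $R$. So, for a common $\ell$ and $n$, the two values of $m$ agree unless $\ell$ is within $R$ of one of the numbers $h(\varphi^{[j]}(z))$ with $j<N$. When they agree, \eqref{eta1} applies. Thus
\begin{equation}\label{near}
\|\nu_z-\nu_w\|_1\leq C_RN/L.
\end{equation}
Next, $S(z,\ell,n+1)=S(\varphi(z),\ell,n)$ whenever $\ell<\min\{h(z),h(\varphi(z))\}$. Therefore
\begin{equation}\label{step}
\|\nu_z-\nu_{\varphi(z)}\|_1\leq2|\log q_\varphi(z)|/L+2/N.
\end{equation}
If $b_\varphi(i)\geq\delta$, then \eqref{chain} bounds $q_\varphi(a_i)$ below, so $|\log q_\varphi(a_i)|$ is bounded. Also $d(\varphi(a_i),a_{\tau_\varphi(i)})<1$. By \eqref{near} and \eqref{step}, the densities $\nu_i=\nu_{a_i}$ satisfy (A1) if we take first $N$ and then $L$ large.

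If $\nu_i\nu_j\neq0$, then \eqref{eta2} gives $m,m'<N$ with
$$d\big(\varphi^{[m]}(a_i),\varphi^{[m']}(a_j)\big)\leq R_L,\qquad q_{\varphi^{[m']}}(a_j)\geq e^{-L},$$
where $R_L$ depends only on $L$. Lemma \ref{basic}(2), applied to these iterates, gives (A2).
\end{proof}

For a function $f$ of bounded valence we use a different point of $\Omega$, namely
$$\Lambda_f(z)=(f(z),r_f(z)),\qquad r_f(z)=\max\{|f(w)-f(z)|:d(w,z)\leq1\}.$$

\begin{lemma}\label{valence}
Let $f$ be analytic on $\ID$ with valence at most $p$.
\begin{enumerate}
\item If $d(z,w)\leq R$, then $\Lambda_f(z)$ and $\Lambda_f(w)$ are $C(p,R)$-close.
\item If $\varphi$ is a self-map and $\varphi(D(z,1))\not\subseteq D(\varphi(z),c)$, then $\Lambda_{f\circ\varphi}(z)$ and $\Lambda_f(\varphi(z))$ are $C(p,c)$-close.
\item The number of $i$ for which $\Lambda_f(a_i)$ is $C$-close to a given point of $\Omega$ is bounded in terms of $p$ and $C$.
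\end{enumerate}
\end{lemma}

\begin{proof}
Cartwright's theorem \cite[Chapter 2]{Hayman} states that a function $g=\sum g_nz^n$ of valence at most $p$ satisfies $|g(z)|\leq C_p(1-|z|)^{-2p}\max_{n\leq p}|g_n|$. Hence the functions of valence at most $p$ with $g(0)=0$ and $r_g(0)=1$ form a locally bounded family, and all of their limits are non-constant. If $\alpha$ is an automorphism with $\alpha(0)=z$, then $(f\circ\alpha-f(z))/r_f(z)$ belongs to this family.

Local boundedness gives $|f(w)-f(z)|+r_f(w)\leq C(p,R)r_f(z)$. Exchanging $z$ and $w$ completes the proof of (1).

For (2), normalize $f$ at $\varphi(z)$ to get $g$. The ratio $r_{f\circ\varphi}(z)/r_f(\varphi(z))$ is the maximum of $|g|$ on a connected subset of $\overline{D(0,1)}$, so it is at most $1$. This subset meets every hyperbolic circle about $0$ of radius at most $c$. If the ratio had no positive lower bound, some limit of the family would have a zero on each of these circles and would vanish identically. This is impossible.

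In the same way, $\int_{D(z,1/2)}|f'|^2\,dA\geq c_pr_f(z)^2$ for some $c_p>0$. If $\Lambda_f(a_i)$ is $C$-close to $(u,r)$, then $r_f(a_i)\geq r/C$, and $f$ maps $D(a_i,\frac12)$ into $\{|v-u|\leq2Cr\}$. The disks $D(a_i,\frac12)$ are disjoint, so the corresponding integrals add up to at most $p(2Cr)^2$. This proves (3).
\end{proof}

We call a semigroup $\cS$ of maps \emph{amenable} if, for each finite $\cF\subseteq\cS$ and $\varepsilon>0$, there is a finitely supported probability measure $\mu$ on $\cS$ with $\|\mu_\varphi-\mu\|_1<\varepsilon$ for all $\varphi\in\cF$. Here $\mu_\varphi$ is the image of $\mu$ under $f\mapsto f\circ\varphi$. A commutative semigroup is amenable, as one sees by composing independent, uniformly chosen iterates of the members of $\cF$. The linear-fractional self-maps fixing a point of $\IT$ also form an amenable semigroup. Indeed, they are conjugate to the maps $as+b$ with $a>0$ and $\RE b\geq0$. These lie in a solvable group, and any F{\o}lner set of that group is carried into the semigroup by composing on the left with a large translation.

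\begin{lemma}\label{amen}
An amenable semigroup of self-maps of bounded valence has property A.
\end{lemma}

\begin{proof}
Given $\cF,R,\delta,\varepsilon$, choose $\mu$ for $\cF$ and $\varepsilon/2$, and put
$$\nu_i=\sum_f\mu(f)\,\eta(\Lambda_f(a_i)).$$
Constants below may depend on $\mu$, but not on $L$. If $d(a_i,a_j)\leq R$, then $\|\nu_i-\nu_j\|_1=O(1/L)$ by Lemma \ref{valence}(1) and \eqref{eta1}.

Suppose that $j=\tau_\varphi(i)$ and $b_\varphi(i)\geq\delta$, where $\varphi\in\cF$ has valence at most $p$. A change of variable gives $b_\varphi(i)^2\leq p\|q_\varphi\|_\infty^\gamma\lambda(\varphi(Q_i))$. So the hypothesis of Lemma \ref{valence}(2) holds at $a_i$, with $c$ independent of $i$. Parts (1) and (2) of that lemma now show that $\nu_j$ is within $O(1/L)$ of
$$\sum_f\mu(f)\,\eta(\Lambda_{f\circ\varphi}(a_i))=\sum_f\mu_\varphi(f)\,\eta(\Lambda_f(a_i)),$$
and this density is within $\varepsilon/2$ of $\nu_i$. Hence (A1) holds for large $L$.

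If $\nu_i\nu_j\neq0$, then by \eqref{eta2}, $\Lambda_g(a_j)$ is $2e^L$-close to $\Lambda_f(a_i)$ for some $f,g$ in the support of $\mu$. Lemma \ref{valence}(3) gives (A2).
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The representation and its matrix form are given by Theorem \ref{mult} and Proposition \ref{entries}, and part (1) is Corollary \ref{poly}. Property A passes to subsets, so under the hypothesis of part (2), Lemmas \ref{single} and \ref{amen} and Proposition \ref{kernel} show that $\ker\pi=\cK$. Since $\cL$ reduces $\cA(\cS)$, the conditions $\pi(A)=0$ and $\|Ak_w\|\to0$ are equivalent for all $A\in\cA(\cS)$. Finally, $\pi$ induces an injective unital $*$-homomorphism of $\cA(\cS)/\cK$, and such a map preserves norms and spectra.
\end{proof}

\section{\textsc{Does the Symbol Always Give the Essential Norm?}}

We answer this question in the negative, for every $\gamma\geq1$. We work in the upper half-plane $\IH$ and pass to the disk by $\chi(s)=(s-i)/(s+i)$, for which
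\begin{equation}\label{cayley}
1-\chi(s)\overline{\chi(t)}=\frac{-2i(s-\overline{t})}{(s+i)(\overline{t}-i)}.
\end{equation}
The functions $u(s)=s+1$ and $v(s)=\sqrt{s^2-1}$, with $v(s)/s\to1$ at infinity, are univalent self-maps of $\IH$. Let $\Gamma$ be the group generated by their germs at infinity. Each $g\in\Gamma$ has a convergent expansion $g(s)=s+b_0+b_1s^{-1}+\cdots$ with real coefficients. Its difference quotients tend to $1$, so
\begin{equation}\label{isom}
\frac{\IM g(s)}{\IM s}\to1\quad\text{and}\quad\frac{1-\chi(g(s))\overline{\chi(g(t))}}{1-\chi(s)\overline{\chi(t)}}\to1\quad\text{as }s,t\to\infty\text{ in }\IH.
\end{equation}

Freeness results of the following kind are due, in much greater generality, to Cohen \cite{Cohen}. We include a proof of the case we need.

\begin{lemma}\label{free}
The group $\Gamma$ is free on $u$ and $v$.
\end{lemma}

\begin{proof}
For $n\in\IZ$ we have $v^n(s)=\sqrt{s^2-n}$, so $u$ and $v$ have infinite order. Up to conjugacy, it remains to consider $w=v^{n_r}u^{m_r}\cdots v^{n_1}u^{m_1}$ with all exponents non-zero. Define rings by $R_0=\IC[s_0]$ and
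$$R_j=R_{j-1}[s_j]/(s_j^2-p_j),\qquad p_j=(s_{j-1}+m_j)^2-n_j.$$
Each $R_j$ is integral over $\IC[s_0]$. If it is a domain, its non-zero prime ideals are therefore maximal, with quotient $\IC$. In that case a $\IC$-algebra homomorphism of $R_j$ into a domain is injective unless its image is $\IC$.

We show by induction that each $R_j$ is a domain. Map $R_{j-1}$ into $\IC[[t]]$ by setting $s_{j-1}=t-m_j\pm\sqrt{n_j}$ and then $s_{i-1}=-m_i\pm\sqrt{s_i^2+n_i}$ for $i=j-1,\ldots,1$. The square root exists provided that $s_i(0)^2+n_i\neq0$. This can be arranged at each step: the two available values of $s_i(0)$ are distinct and have non-zero sum, so their squares differ. The resulting homomorphism is injective and takes $p_j$ to a series with a simple zero. Hence $p_j$ is not a square in the fraction field of $R_{j-1}$, and $R_j$ is a domain.

The partial products of $w$ define a homomorphism of $R_r$ into the field of Laurent series in $1/s$, with $s_0\mapsto s$ and $s_r\mapsto w$. It is injective and $s_r\neq s_0$, so $w$ is not the identity.
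\end{proof}

For $n\geq0$, let $\Gamma_n$ be the normal subgroup of all $g$ with $g(s)-s=O(|s|^{-n})$. The map $g\mapsto b_n$ is a homomorphism of $\Gamma_n$ into $\IR$ with kernel $\Gamma_{n+1}$. So every $\Gamma/\Gamma_n$ is solvable, and hence amenable. The essential norm of our operator will detect these quotients, while its symbol detects only the free group.

\begin{theorem}\label{counter}
There is a linear combination $A$ of composition operators with $\|\pi(A)\|<\|A\|_e$. The inducing maps are univalent, extend continuously to $\overline{\ID}$, fix the point $1$ with angular derivative $1$, and send $\overline{\ID}\setminus\{1\}$ into $\ID$.
\end{theorem}

\begin{proof}
\emph{The maps.} For numbers $T_j\geq2^j$ to be chosen, let
$$\omega(s)=\varepsilon_0(1-is)^{-5/2}\prod_{j=1}^\infty(1-is/T_j)^{-1},\qquad H(s)=\frac1\pi\int_\IR\frac{|\omega(x)|}{x-s}\,dx.$$
On $\overline{\IH}$ we have $|1-is/T|\geq\max\{1,|s|/T\}$. Thus $\omega$ has no zeros there and decays faster than every power of $|s|$. The function $\omega'/\omega$ and its derivative are bounded, and
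\begin{equation}\label{logder}
\omega'(s)/\omega(s)=O(|s|^{-1}\log|s|)\quad\text{as }s\to\infty,
\end{equation}
with all constants independent of the $T_j$. Consequently, on $\IR$, the function $|\omega|$ and its first two derivatives are bounded by $C\varepsilon_0(1+|x|)^{-5/2}$. The functions $H$ and $H'$ are Cauchy integrals of integrable Lipschitz functions, so they are bounded by $C\varepsilon_0$. Fix $\varepsilon_0>0$, independently of the $T_j$, so that $|H'|+|\omega'|\leq\frac12$. Put
$$\Theta_1(s)=s+H(s),\qquad\Theta_2(s)=s+H(s)+\tfrac12\omega(s).$$
Then $|\Theta_j'-1|\leq\frac12$, so $|\Theta_j(s)-\Theta_j(t)|\geq\frac12|s-t|$. Since $\IM H$ is the Poisson integral of $|\omega|$, it dominates $|\omega|$ in $\IH$ and equals $|\omega|$ on $\IR$. Hence
\begin{equation}\label{height}
\IM s+\tfrac12|\omega(s)|\leq\IM\Theta_j(s)\leq\tfrac32\big(\IM s+|\omega(\RE s)|\big).
\end{equation}
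Let $\varphi,\psi,\theta_1,\theta_2$ be the self-maps of $\ID$ that correspond to $u,v,\Theta_1,\Theta_2$. Set
$$V=I+C_\varphi+C_\psi,\qquad B=C_{\theta_1}-C_{\theta_2},\qquad A=V^NB.$$
The inducing maps of $A$ have the form $\theta_j\circ f$, where $f$ is a composite of copies of $\varphi$ and $\psi$, and they have the properties stated in the theorem. We will show that
\begin{equation}\label{goal}
\|\pi(A)\|\leq(2\sqrt2)^N\|B\|\qquad\text{and}\qquad\|A\|_e\geq c\,3^N,
\end{equation}
with $c>0$ independent of $N$. The theorem follows on taking $N$ large.

\emph{The upper bound.} Let $X_0$ be the set of classes of boundary sequences $(\chi(s_n))$ such that, along $\cU$, $s_n\to\infty$ and $|s_n|^m\IM s_n\to0$ for every $m$. This condition depends only on the class. Let $\cL_0$ be the sum of the corresponding spaces $\cL_x$.

Consider a boundary sequence $x=(\chi(s_n))$ whose class is not in $X_0$. If $s_n$ has a finite limit, then $q_{\theta_j}(x_n)\to0$ by \eqref{height}. Otherwise $\omega(s_n)/\IM s_n\to0$, and so $d(\theta_1(x_n),\theta_2(x_n))\to0$. In both cases $B^*k_{x_n}\to0$ along $\cU$, by \eqref{adj}. Thus the range of $\pi(B)$ lies in $\cL_0$.

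By \eqref{isom}, the formula $U_g(k_{\chi(s_n)})=(k_{\chi(g(s_n))})$ defines a unitary representation of $\Gamma$ on $\cL_0$ that permutes the summands. If $g$ is not the identity, then $|g(s)-s|\geq c|s|^{-m}$ for some $m$ and all large $s$, so $g$ fixes no class in $X_0$. Hence $U$ is a multiple of the regular representation.

On $\cL_0$ we have $\pi(C_\varphi^*)=U_u$ and $\pi(C_\psi^*)=U_v$. Moreover, if the class of $\varphi(x)$ or $\psi(x)$ is in $X_0$, then $s_n\to\infty$, and applying the germ $u^{-1}$ or $v^{-1}$ shows that the class of $x$ is in $X_0$. So $\cL_0$ reduces $\pi(V)$. In the regular representation of the free group, $\|I+U_u+U_v\|=2\sqrt2$ \cite{AO}. This proves the first inequality in \eqref{goal}.

\emph{The lower bound.} We choose the $T_j$ inductively, starting from $T_1=2$. Suppose that $T_1,\ldots,T_n$ are known, and let $\omega_n$ be defined like $\omega$ but with only the factors $j\leq n$. As $R\to\infty$, $|\omega_n(R)|$ is asymptotic to a positive multiple of $R^{-n-5/2}$. Put $s_R=R+i|\omega_n(R)|$. For fixed $g,g'\in\Gamma$, the difference $|g(s_R)-g'(s_R)|$ is $O(R^{-n-3})$ if $g$ and $g'$ agree modulo $\Gamma_{n+3}$, and is at least $cR^{-n-2}$ otherwise. By \eqref{isom}, the hyperbolic distance between $g(s_R)$ and $g'(s_R)$ tends to $0$ in the first case and to $\infty$ in the second.

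Since $\Gamma/\Gamma_{n+3}$ is amenable, it has a finite subset $E$ with $|uE\triangle E|+|vE\triangle E|<|E|/n$. Let $F_n\subset\Gamma$ be a set of representatives for $E$, and consider
$$f=|F_n|^{-1/2}\sum_{g\in F_n}k_{\chi(g(s_R))}.$$
As $R\to\infty$, kernels from one coset merge and kernels from different cosets become orthogonal. Therefore $\|f\|\to1$, while $f\to0$ locally uniformly. By \eqref{adj} and \eqref{isom}, the limits of $\|C_\varphi^*f-f\|^2$ and $\|C_\psi^*f-f\|^2$ are less than $1/n$.

We can thus fix $R=R_n\geq n$ so that the resulting vector $f_n$ satisfies
$$\big|\|f_n\|-1\big|<\frac1n,\qquad\max_{|z|\leq1-1/n}|f_n(z)|<\frac1n,\qquad\|V^*f_n-3f_n\|<\frac{2}{\sqrt n},$$
and so that, with $y_n=|\omega_n(R_n)|$, the points $t_g=g(s_{R_n})$ for $g\in F_n$ satisfy
\begin{equation}\label{points}
|t_g-R_n|\leq R_n^{1/2},\qquad\tfrac12y_n\leq\IM t_g\leq2y_n,\qquad|t_g-t_{g'}|\geq n|F_n|y_n\quad(g\neq g').
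\end{equation}
Set $T_{n+1}=\max\{2T_n,4R_n\}$. This completes the induction and ensures that $\frac12y_n\leq|\omega(R_n)|\leq y_n$.

In what follows, $n$ is large and all constants are independent of $n$ and $g$. By \eqref{logder}, $|\omega(s)|$ is comparable to $y_n$ for $s\in\overline{\IH}$ with $|s-R_n|\leq R_n^{1/2}$. By \eqref{height} and \eqref{points}, so are $\IM\Theta_j(t_g)$ and $|\Theta_1(t_g)-\Theta_2(t_g)|$. Hence the hyperbolic distance between $\Theta_1(t_g)$ and $\Theta_2(t_g)$ is bounded below. By \eqref{cayley}, so are the numbers $q_{\theta_j}(\chi(t_g))$. It follows from \eqref{cosh} and \eqref{adj} that $\|B^*k_{\chi(t_g)}\|\geq c>0$.

For $g\neq g'$ we have $|\Theta_j(t_g)-\Theta_{j'}(t_{g'})|\geq(\frac12n|F_n|-C)y_n$, and therefore
$$|\langle B^*k_{\chi(t_g)},B^*k_{\chi(t_{g'})}\rangle|\leq\frac{C}{n|F_n|}.$$
Thus $\|B^*f_n\|^2\geq c^2-C/n$. Since $f_n\to0$ weakly, $\|f_n\|\to1$, and $A^*f_n-3^NB^*f_n\to0$, the second inequality in \eqref{goal} follows.
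\end{proof}

\begin{corollary}
There is a finite set $\cS$ of univalent self-maps such that $\cA(\cS)$ contains a non-Fredholm operator with invertible symbol, and also a non-compact operator $Y$ with $\|Yk_w\|\to0$ as $|w|\to1$.
\end{corollary}

\begin{proof}
Let $A$ be as in Theorem \ref{counter}, and let $\cS$ be the set of its inducing maps. The first operator is $\|A\|_e^2I-A^*A$. For the second, let $Y$ be the positive part of $A^*A-\|\pi(A)\|^2I$. Then $\|Y\|_e>0$, but $\pi(Y)=0$, so $Y$ annihilates $\cL$.
\end{proof}

\end{document}
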